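# Convergence of the periodic orbit sum for the elastic disc

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the in-plane eigenfrequencies of an isotropic elastic disc with a free boundary. Søndergaard and Tanner obtained a formal periodic orbit expansion for this spectrum, in which mode conversion makes the number of orbits grow exponentially. We prove that the expansion, written for the counting function, converges in mean square to the true normalized fluctuation for every ratio of the wave speeds. The remainder in the two-term Weyl law therefore has mean-square order exactly $\omega^{1/2}$ and, after normalization, a limit distribution. We also improve the known pointwise bound on the remainder from $o(\omega)$ to $O(\omega^{3/4})$.

## 1 Introduction

The problem of counting the normal modes of a solid goes back to Debye. For a plane isotropic body, the number $N(\omega)$ of eigenfrequencies below $\omega$ consists of an area term, a perimeter term and a remainder $R(\omega)$. Under conditions on the ray dynamics, $R=o(\omega)$ [2,3]. The disc is treated in appendix B of [3], and we know of no better bound for it.

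More is known for scalar waves. The circular membrane has $R=O(\omega^{2/3})$ [4], and the exponent has been lowered to $0.6289\ldots+\varepsilon$ [5]. On average its remainder is at least of order $\omega^{1/2}$ [6]. Heath-Brown [7] and Bleher [8] showed that periodic orbit sums converge in mean square for the circle problem and for surfaces of revolution. The upper bounds and convergence results rest on a reduction to counting lattice points in the plane.

Mode conversion obstructs this reduction. Søndergaard and Tanner [1] showed that the elastic disc at fixed angular momentum behaves like a quantum graph with two loops. They derived a trace formula by stationary phase, without error estimates, and noted that the approximation breaks down for grazing rays. Formal trace formulas for other shapes are given in [9]. For layered spheres, de Hoop, Ilmavirta and Katsnelson [10] determined individual singularities of the wave trace rigorously. None of these works controls the sum over all orbits, which is our purpose here.

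The difficulty is that orbits now carry three integer labels. Those with about $H$ reflections have about $H^3$ periods in an interval of length $O(H)$. We use the unitarity of the reflection matrix to bound their amplitudes, and the geometry of numbers to bound the clustering of their periods.

Sections 2 and 3 describe the wave problem and its rays. Section 4 gives an exact counting formula and its high-frequency limit. The main theorem is stated and proved in section 5, with the supporting estimates in the appendices.

## 2 The elastic wave equation

We set the radius and the shear speed equal to one and let $\kappa>1$ be the pressure speed. The displacement satisfies
$$\Delta\mathbf u+(\kappa^2-1)\nabla(\nabla\cdot\mathbf u)+\omega^2\mathbf u=0,$$
with zero traction on the boundary. The wave numbers are $z_p=\omega/\kappa$ and $z_s=\omega$. Eigenfrequencies are counted with multiplicity.

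A wave of angular momentum $l$ has impact parameter $b=l/\omega$. Put
$$b_c=1/\kappa,\qquad q_p=\sqrt{b_c^2-b^2},\qquad q_s=\sqrt{1-b^2},\qquad \rho(b)=\frac{(2b^2-1)^2}{4b^2|q_pq_s|}.$$
Rayleigh's equation $\rho=1$ has exactly one root $b_R>1$. This root is simple, and $1/b_R$ is the speed of the surface wave. We define $R$ by
$$N(\omega)=\frac{1+\kappa^{-2}}4\,\omega^2+\frac\beta2\,\omega+R(\omega),\qquad 
\beta=4b_R-3+b_c+\frac4\pi\int_{b_c}^1\arctan\rho\,db. \tag{1}$$
These are the coefficients of [2,3]. They will reappear from our calculation.

We write $f\lesssim g$ for $|f|\le Cg$, and $f\asymp g$ for bounds in both directions. The positive constants $C,c$ may change from line to line. They depend on $\kappa$ and, where it appears, on the arbitrary exponent $\varepsilon>0$.

## 3 Periodic rays in the disc

A chord of polarization $j\in\{p,s\}$ subtends the angle $2\varphi_j$, where $\varphi_p=\arccos\kappa b$ and $\varphi_s=\arccos b$. The actions $g_j=q_j-b\varphi_j$ satisfy $g_j'=-\varphi_j$ and $g_j''=1/q_j$. We collect them in the space curve
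$$\gamma(b)=(2g_p,\,2g_s,\,2\pi b).$$

An *orbit* is an integer triple $v=(n_p,n_s,m)$, with $n_p,n_s\ge0$ and $n=n_p+n_s\ge1$, for which
$$n_p\varphi_p(b)+n_s\varphi_s(b)=\pi m \tag{2}$$
has a solution $b_v$. We require $|b_v|<b_c$ if $n_p\ge1$. If $n_p=0$ we require $|b_v|<1$ and omit all pressure terms. The solution is unique, and $1\le m<n$.

Equation (2) says that $b_v$ is the critical point of $v\cdot\gamma(b)$. The critical value is the period $T_v$, and the second derivative is $2D_v$, where
$$T_v=2(n_pq_p+n_sq_s),\qquad D_v=\frac{n_p}{q_p}+\frac{n_s}{q_s}\qquad\text{at }b=b_v.$$

Let $\sigma=\begin{pmatrix}0&1\\1&0\end{pmatrix}$. For $|b|<b_c$ the reflection matrix is, up to the choice of phases in [1],
$$\alpha=\frac{1-ih\sigma}{1+ih\sigma}=r-it\sigma,\qquad h=\frac{2b^2-1}{2b\sqrt{q_pq_s}}.$$
Here $r$ and $t$ are real, $r^2+t^2=1$, and $\alpha$ is smooth at $b=0$. For $b_c<|b|<1$ only shear rays exist, and we put $r=(1+i\rho)/(1-i\rho)$. Then $r$ extends continuously across $\pm b_c$. The transfer matrices in the two ranges are
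$$U(b)=-i\alpha\,\mathrm{diag}(e^{2i\omega g_p},e^{2i\omega g_s}),\qquad U(b)=-ir\,e^{2i\omega g_s}.$$
Their traces have the form
$$\mathrm{Tr}\,U^n=(-i)^n\sum_{n_p+n_s=n}A_{n_pn_s}(b)\,e^{2i\omega(n_pg_p+n_sg_s)}.$$
The amplitude $A_{n_pn_s}$ is summed over all orderings of the polarizations. It equals $r^n$ if only one polarization occurs. Otherwise, counting the words with $2k$ cyclic changes of letter gives
$$A_{n_pn_s}=\sum_{k\ge1}\frac nk\binom{n_p-1}{k-1}\binom{n_s-1}{k-1}r^{n-2k}(r^2-1)^k.$$
We write $A_v=A_{n_pn_s}(b_v)$.

## 4 The elastic disc: exact count and high-frequency limit

### 4.1 An exact counting formula

Let $N_l=N_{-l}$ count the eigenfrequencies with angular momentum $l$. Let $\mathcal N_l(z)$ count the zeros of $J_l$ in $(0,z)$, and put $P_l(z)=zJ_l'(z)/J_l(z)$. For $l\ge2$ define
$$M_l=\mathrm{diag}\big(P_l(z_p),P_l(z_s)\big)+l\sigma-\xi(1+l\sigma),\qquad \xi=\frac{\omega^2}{2(l^2-1)}.$$
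We show in appendix A that
$$N_l(\omega)=\mathcal N_l(z_p)+\mathcal N_l(z_s)+n_-(M_l), \tag{3}$$
where $n_-$ is the number of negative eigenvalues. For $l=0,1$ the last term is replaced by $O(1)$. The formula is in the spirit of Friedlander's comparison of Neumann and Dirichlet spectra [11]. We exclude the discrete set of eigenfrequencies and poles, where our bounds follow by one-sided limits.

Let $\psi(e^{i\theta})=\frac12-\{\theta/2\pi\}$ be the sawtooth function, and let $\mathcal C(\Omega)=(1-i\Omega)(1+i\Omega)^{-1}$. For real symmetric $d\times d$ matrices with $\Omega-\Omega'$ invertible,
$$n_-(\Omega-\Omega')=\frac d2+\frac1\pi\mathrm{Tr}(\arctan\Omega'-\arctan\Omega)+\mathrm{Tr}\,\psi\big(\mathcal C(\Omega)\,\mathcal C(\Omega')^{-1}\big). \tag{4}$$
This version of the eigenphase count for quantum graphs [12] is also proved in appendix A.

### 4.2 The high-frequency limit

From now on $X\le\omega\le2X$, with $X$ large. A field of angular momentum $l\ne0$ satisfies $\|\nabla\mathbf u\|\ge(|l|-1)\|\mathbf u\|$. By Korn's inequality, $N_l(\omega)=0$ unless $|l|\le C\omega$.

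Let $w$ be the distance from $b$ to $\{\pm b_c,\pm1\}$. Call $l$ *regular* if $w\ge X^{-0.51}$ and $|l|\ge l_0$, a large constant. Only $O(X^{0.49})$ values are irregular. Put $\delta_l=X^{-1}w^{-3/2}$.

We use the standard uniform asymptotics of Bessel functions and their zeros ([13, ch. 11]; see also [5]). For regular $l$ with $0<l<z_j$, there is an angle $\vartheta_j$ such that
$$P_l(z_j)=-\omega q_j\tan\vartheta_j,\qquad \mathcal N_l(z_j)=\Big\lfloor\frac{\vartheta_j}\pi+\frac12\Big\rfloor,\qquad \vartheta_j=\omega g_j-\frac\pi4+O(\delta_l).$$
For regular $l>z_j$, we have $\mathcal N_l(z_j)=0$ and $P_l(z_j)=\omega|q_j|(1+O(\delta_l))$. For all $l\ge0$, we have $\mathcal N_l(z_j)=\omega g_j/\pi+O(1)$, where $g_j$ is taken to be zero if $l>z_j$.

**The mode conversion regime, $0<b<b_c$.** Multiply $M_l$ on both sides by $\mathrm{diag}(\omega q_j)^{-1/2}$. The result is $\Omega-\mathrm{diag}(\tan\vartheta_j)$, where
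$$\|\Omega-h\sigma\|\lesssim(\omega b^2q_p)^{-1}.$$
It follows that $\mathcal C(\Omega)=\alpha+O(\delta_l)$ and $\mathrm{Tr}\arctan\Omega=O(\delta_l)$. This is immediate for $b\ge b_c/2$. For smaller $b$ and $l\ge l_0$, all eigenvalues of $\Omega$ and $h\sigma$ have modulus $\asymp1/b$. The resolvent identity and the derivative of $\arctan$ then each supply the missing factor $b^2$. We apply (4) with $d=2$.

**The shear regime, $b_c<b<1$.** The first diagonal entry of $M_l$ is positive, so $n_-$ is determined by its Schur complement. This equals $\omega q_s(\Omega-\tan\vartheta_s)$, with $\Omega=-\rho(1+O(\delta_l))+O(\delta_l)$. Hence $\arctan\Omega=-\arctan\rho+O(\delta_l)$ and $\mathcal C(\Omega)=r+O(\delta_l)$. We apply (4) with $d=1$.

**The surface wave regime, $b>1$.** Both diagonal entries are positive, and $\det M_l$ has the sign of $1-\rho(1+O(\delta_l))$. Apart from $O(1)$ values of $l$, we get $N_l=1$ for $b<b_R$ and $N_l=0$ for $b>b_R$.

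In the first two regimes we have obtained
$$N_l=\frac\omega\pi(g_p+g_s)+s(b)+\mathrm{Tr}\,\psi(\tilde U_l)+O(\delta_l),$$
where $\tilde U_l$ is unitary and its eigenphases are within $O(\delta_l)$ of those of $U(l/\omega)$. In the third regime the trace is absent. The function $s$ takes the values
$$\tfrac12,\qquad \tfrac14+\tfrac1\pi\arctan\rho,\qquad 1,\qquad 0$$
on the successive intervals separated by $b_c$, $1$ and $b_R$.

Now $\sum_l\omega g_j(|l|/\omega)/\pi=z_j^2/4+O(1)$ by Euler–Maclaurin summation, and $\sum_ls(|l|/\omega)=\beta\omega/2+O(1)$. By (3), each irregular $l$ costs $O(1)$. The eigenphases of $U(l/\omega)$ are even in $l$. Therefore
$$R(\omega)=\sum_{l\text{ regular},\ |l|<\omega}\mathrm{Tr}\,\psi(\tilde U_l)+O(X^{0.49}). \tag{5}$$

### 4.3 Truncation in the number of reflections

Cover $(-1,1)\setminus\{\pm b_c\}$ by intervals $I=[b_I-w_I,b_I+w_I]$, with $O(1)$ of each dyadic size, such that $10w_I\le w(b_I)\le100w_I$. Take a subordinate partition of unity with $\chi_I^{(k)}\lesssim w_I^{-k}$. We denote concentric dilates by $2I$, $3I$, and so on.

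For intervals with $w_I\ge X^{-0.48}$, set $H_I=w_IX^{0.51}$. Merge the other cutoffs into one function $\chi_0$, supported where $w\lesssim X^{-0.48}$, and set $H_0=X^{0.03}$. Including the index $I=0$, define
$$Z_n^I(\omega)=\sum_{|l|<\omega}\chi_I(l/\omega)\,\mathrm{Tr}\,U(l/\omega)^n.$$

The sawtooth has trigonometric majorants and minorants of degree at most $H$ whose $L^1$ distance from it is $O(1/H)$ [14]. The function $\psi+\theta/2\pi$ is nondecreasing. After shifting their arguments and values by $O(1/H)$, these polynomials therefore bound $\psi(e^{i(\theta+\delta)})$ for all $|\delta|\le1/H$. Their coefficients differ from those of $\psi$ by $O(1/H)$, so they are uniformly bounded.

For regular $l$ with $l/\omega$ in the support of $\chi_I$, we have $\delta_lH_I=o(1)$. Equation (5) thus gives
$$R^--E\le R\le R^++E,\qquad R^\pm=\mathrm{Im}\sum_I\sum_{1\le n\le H_I}c^\pm_{I,n}Z_n^I, \tag{6}$$
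where
$$c^\pm_{I,n}=\frac1{\pi n}+O(1/H_I),\qquad E\lesssim X^{0.49}+\sum_{I\ne0}\frac{Xw_I}{H_I}\lesssim X^{0.49}\log X.$$

## 5 The periodic orbit trace formula

The contribution of the orbits with at most $K$ reflections is
$$F_K(\omega)=\frac1{\sqrt\pi}\sum_{v:\ n\le K}\frac{\mathrm{Im}\big[A_v\,e^{i(\omega T_v-n\pi/2+\pi/4)}\big]}{n\sqrt{D_v}}.$$
Differentiating $\sqrt\omega\,F_\infty$ formally gives, to leading order, the level density of [1].

**Theorem.** *Let $\kappa>1$.*

*(i) There are $C,c>0$ such that, for every $K\ge1$,*
$$\limsup_{X\to\infty}\frac1X\int_X^{2X}\Big|\frac{R(\omega)}{\sqrt\omega}-F_K(\omega)\Big|^2d\omega\le CK^{-c}.$$

*(ii) We have $\int_0^XR^2\,d\omega\sim\frac12VX^2$, where*
$$V=\frac1{2\pi}\sum_T\Big|\sum_{v:\ T_v=T}\frac{(-i)^nA_v}{n\sqrt{D_v}}\Big|^2,\qquad \frac1{16\pi\kappa}\le V<\infty,$$
*and the inner sums are ordered by $n$. For $\omega$ uniform in $[1,X]$, the law of $R(\omega)/\sqrt\omega$ converges to a law with mean zero and variance $V$.*

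*(iii) $R(\omega)=O(\omega^{3/4})$.*

We shall use two estimates of van der Corput [15]. If $|f''|\asymp\lambda$ on an interval of length $L\ge1$, then, with $k$ running over the integers in that interval,
$$\sum_ke^{if(k)}\lesssim L\lambda^{1/2}+\lambda^{-1/2}, \tag{7}$$
$$\#\{k:\mathrm{dist}(f(k),\mathbb Z)\le\delta\}\lesssim L\delta+L\lambda^{1/3}+\lambda^{-1/2}. \tag{8}$$
The second follows from the first by the Erdős–Turán inequality.

### 5.1 Short orbits and grazing rays

Consider one term $(n_p,n_s)$ of $\sum_l\mathrm{Tr}\,U^n$, cut off to a neighbourhood of width $w\ge1/\omega$ of $\pm b_c$ or $\pm1$. Its phase has second derivative $2D(b)/\omega$ in $l$, where $D(b)=n_p/q_p+n_s/q_s$. Its amplitude is bounded by $2$ and has variation $O(n)$; see appendix B.

Suppose first that a chord is grazing, meaning that we are near $\pm1$, or near $\pm b_c$ with $n_p\ge1$. At distance $w'$ from the singular point, $w'^{-1/2}\lesssim D\lesssim nw'^{-1/2}$. Applying (7) on dyadic ranges of $w'$ and summing by parts bounds the term by
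$$O\big(n^{3/2}\omega^{1/2}w^{1/4}\big). \tag{9}$$
In the remaining case $n_p=0$ and we are near $\pm b_c$. The phase is smooth, $D\asymp n$, and $r^n$ has variation $O(nw^{1/2})$. The term is then
$$O\big(\omega^{1/2}(wn^{1/2}+n^{-1/2})(1+nw^{1/2})\big). \tag{10}$$
With $w\asymp X^{-0.48}$, these bounds give
$$\sum_{K<n\le H_0}n^{-1}|Z_n^0|\lesssim X^{1/2}\big(K^{-1/2}+X^{-0.04}\big). \tag{11}$$

Now fix $n$. The same use of (7) gives $Z_n^I=O_n(\sqrt\omega)$ uniformly in $I$. We claim that
$$\sum_IZ_n^I=\sqrt{\pi\omega}\sum_{v:\ n_p+n_s=n}\frac{A_v}{\sqrt{D_v}}\,e^{i(\omega T_v-n\pi/2+\pi/4)}+o(\sqrt\omega). \tag{12}$$
Outside neighbourhoods of the singular points of fixed small width $w$, this is Poisson summation followed by stationary phase. Inside them, the grazing terms are bounded by (9).

In the non-grazing term write $r^n=r(b_c)^n+(r^n-r(b_c)^n)$. Stationary phase applies to the first part, and it produces the orbit with $b_v=\pm b_c$ if there is one. The second part contributes $O_n(\omega^{1/2}w^{1/2})$ by (7). Letting $\omega\to\infty$ and then $w\to0$ proves (12).

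### 5.2 Long orbits

Fix $I\ne0$, write $w=w_I$, and let $H\le H_I$ be a power of two. Let $S_{I,H}$ be the part of $\sum_{K<n\le H_I}c^\pm_{I,n}Z_n^I$ with $H\le n<2H$. Let $\mathcal O$ be the set of orbits with $H\le n<2H$ and $b_v\in2I$. Put
$$\ell=Hw^{-3/4}+w^{-1},\qquad a_v=H^{-1}D_v^{-1/2}\max_{k\le2000}\ell^{-k}\big|A^{(k)}_{n_pn_s}(b_v)\big|.$$
Appendix B shows that $A^{(k)}\lesssim_k\ell^k$ on $3I$.

Apply Poisson summation in $l$ and substitute $b=b_I+wu$. The phase becomes $\omega\,v\cdot\gamma$. The second $u$-derivative of $v\cdot\gamma$ is comparable to $\lambda=w^2D(b_I)\gtrsim w^2H$, and its higher derivatives are $O(\lambda)$. Each derivative of the amplitude costs $w\ell\lesssim H$. The expansion parameter is therefore
$$\frac{H^2}{\omega\lambda}\lesssim\frac{H}{Xw^2}\le X^{-0.01}.$$

If the critical point lies in $2I$, we take 1000 terms of the stationary phase expansion [16, Theorem 7.7.5]. Its $j$-th term involves at most $2j$ derivatives of the amplitude, and the error is $O(X^{-9})$. Otherwise $|\partial_u(v\cdot\gamma)|\gtrsim\lambda$ on $I$, and this derivative grows by $2\pi w$ with each further step in $m$. Repeated integration by parts makes the sum of these terms negligible. Hence
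$$S_{I,H}=\sqrt\omega\sum_{j<1000}(X/\omega)^j\sum_{v\in\mathcal O}a_{v,j}\,e^{i\omega T_v}+O(X^{-1}),\qquad a_{v,j}\lesssim a_v, \tag{13}$$
with coefficients independent of $\omega$.

Majorize $[X,2X]$ by a nonnegative function whose Fourier transform is supported in $[-1/X,1/X]$. Expanding the square gives
$$\frac1X\int_X^{2X}\Big|\sum_va_{v,j}e^{i\omega T_v}\Big|^2d\omega\lesssim\sum_va_v^2\mu_v,\qquad \mu_v=\#\{v'\in\mathcal O:|T_{v'}-T_v|\le1/X\}. \tag{14}$$

For $I\subset(-b_c,b_c)$ we prove four estimates in appendices B and C. With $\tilde w=\max(w,H^{-3/2})$ and any $0<\nu<1$, they are
$$\sum_va_v^2\lesssim(w^{1/4}+H^{-1})H^{-1}, \tag{15}$$
$$a_v\lesssim\nu^{-C}H^{-2}+a_v',\qquad\text{where }\ \sum_va_v'^2\lesssim w^{-1}\nu^cH^{-1}, \tag{16}$$
$$\mu_v\lesssim H^{1+\varepsilon}\tilde w^{-1/6}, \tag{17}$$
$$\sum_v\mu_v\lesssim w^{-C}H^{4-1/300}. \tag{18}$$

We now show that the main terms of $\omega^{-1/2}\sum_{I\neq0}S_{I,H}$ have root mean square $O(H^{-c})$. Each orbit belongs to $O(1)$ intervals $2I$, so we may assume that $H$ is large. Let $\eta>0$ be small.

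**Converting rays with $w>H^{-\eta}$.** By (16)–(18),
$$\sum a_v^2\mu_v\lesssim\nu^{-2C}H^{C\eta-1/300}+\nu^cH^{2\eta+\varepsilon}.$$
Choose $\nu$ to be a sufficiently small negative power of $H$ that $\nu^{-2C}\le H^{1/600}$. Then choose $\eta$ and $\varepsilon$ so small that both terms are $O(H^{-c})$. There are $O(\log H)$ such intervals.

**Converting rays with $H^{-20}\le w\le H^{-\eta}$.** By (15) and (17),
$$\sum a_v^2\mu_v\lesssim H^\varepsilon\tilde w^{1/12}\le H^{\varepsilon-\eta/12}.$$
We take $\varepsilon<\eta/24$. Again there are $O(\log H)$ intervals.

**The remaining intervals.** These have $|b|>b_c$ or $w<H^{-20}$, and we treat them together. An orbit with $n_p\ge1$ has $a_v\lesssim H^{-1}w^{1/4}\le H^{-6}$. All such orbits together contribute $O(H^{-3})$.

The other orbits are pure shear orbits with $|b_v|\ge b_c/2$. By symmetry take $b_v>0$, and put $\varphi=\pi m/n$. Then $T_v=2n\sin\varphi$ and $a_v^2\lesssim\varphi H^{-3}$. An orbit $(0,n',m')$ with period within $1/X$ of $T_v$ satisfies
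$$m'=f(n')+O(1/X),\qquad f(x)=\frac x\pi\arcsin\frac{T_v}{2x},\qquad f''\asymp\varphi^3/H.$$
By (8) there are $O(H^{2/3}+H^{1/2}\varphi^{-3/2})$ of them. Each dyadic range of $\varphi$ contains $O(\varphi H^2)$ orbits. The bound (14) for the combined family is therefore $O(H^{-1/3})$.

Summing over dyadic $H>K/2$ with Minkowski's inequality, we obtain
$$\frac1X\int_X^{2X}\Big|\sum_{I\ne0}\sum_HS_{I,H}\Big|^2\frac{d\omega}\omega\lesssim K^{-c}+X^{-1}. \tag{19}$$

### 5.3 Proof of the theorem

By (12), the terms of $R^\pm$ with $n\le K$ sum to $\sqrt\omega\,F_K+o(\sqrt X)$. Replacing $c^\pm_{I,n}$ by $1/\pi n$ in them costs only $O_K(X^{0.47}\log X)$. The other terms are bounded by (11) and (19). By (6),
$$|R-\sqrt\omega F_K|\le\max_\pm|R^\pm-\sqrt\omega F_K|+E,$$
and part (i) follows.

Part (i) says that $R/\sqrt\omega$ is almost periodic in the Besicovitch class $B^2$, with mean zero. Parseval's identity gives the formula for $V$. Every such function has a limit distribution with the corresponding mean and variance [8].

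For the lower bound on $V$, take $b_v\ge0$ and use $\sin\varphi\ge2\varphi/\pi$ in (2). This gives $T_v\ge4m/\kappa$, and shows that the period $4/\kappa$ belongs only to the pressure diameter $v=(2,0,1)$. There $A_v=1$ and $D_v=2\kappa$, so this orbit contributes $1/(16\pi\kappa)$ to $V$. This proves (ii).

For (iii), replace each $H_I$ by $\min(H_I,X^{1/4})$. Then (6) holds with $E\lesssim X^{3/4}$, and the piece $I=0$ is trivially $O(X^{0.52})$. In the conversion regime, (2) gives $|\mathcal O|\lesssim H^2(1+H\sqrt w)$. By (15) and the Cauchy–Schwarz inequality,
$$\sum_va_v\lesssim H^{1/2}+Hw^{1/4}.$$
In the shear regime, $\sum_va_v\lesssim H^{1/2}$. Summing (13) over $I$ and $H\le X^{1/4}$ gives $R^\pm\lesssim X^{3/4}$. ∎

## 6 Summary and discussion

The periodic orbit sum of the elastic disc, ordered by the number of reflections, accounts in mean square for the whole fluctuation of the counting function at order $\omega^{1/2}$. No arithmetic condition on $\kappa$ is needed, and periods may coincide. The Rayleigh wave and the corrections at grazing and critical incidence are discussed in [1] in connection with the period spectrum. They add nothing to $R$ at this order.

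The exponent $1/2$ in mean square is sharp. We do not claim that the pointwise exponent $3/4$ is sharp, and it is larger than the exponents known for the scalar disc. We have also not determined the shape of the limit distribution, which depends on the rational relations among the periods.

## Appendix A. The counting formulas

Write $\mathbf u=\nabla\Phi+\nabla\times(\Psi\hat{\mathbf z})$ with $\Phi=f_pe^{il\phi}$ and $\Psi=-if_se^{il\phi}$, where $f_j$ is a multiple of the radial Bessel function with wave number $z_j$. In terms of the boundary values of $f=(f_p,f_s)$ and its radial derivative, the traction condition of [1] reads
$$(1-l\sigma)f'=(l^2-\omega^2/2-l\sigma)f. \tag{20}$$
For $l\ge2$ and away from the poles of $M_l$, this is $M_lf=0$.

Let $j_{l,k}$ be the positive zeros of $J_l$. We have $P_l(z)=l-z^2p(z)$, where $p(z)=2\sum_k(j_{l,k}^2-z^2)^{-1}$ and $p(0)=1/(2l+2)$. Thus
$$\frac{M_l}{\omega^2}=\frac{l(1+\sigma)}{\omega^2}-\mathrm{diag}\big(\kappa^{-2}p(z_p),\,p(z_s)\big)-\frac{1+l\sigma}{2(l^2-1)}.$$
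Between poles this matrix has a negative definite derivative. It is positive definite for small $\omega$. Indeed, the first term is large in the direction $(1,1)$, while the quadratic form on $(1,-1)$ tends to $(1-\kappa^{-2})/(2l+2)>0$.

Outside a countable set of $\kappa$, the poles of the two diagonal entries are distinct and the other diagonal entry is nonzero at each pole. Then no pole is an eigenfrequency. At a pole, one eigenvalue jumps from $-\infty$ to $+\infty$ and the other keeps its sign, so $n_-$ drops by one. At an eigenfrequency, $n_-$ rises by the multiplicity. This proves (3) for such $\kappa$. Continuity of the eigenfrequencies in $\kappa$ gives the general case.

For $l=0$, equation (20) splits into the two equations $P_0(z_j)/\omega^2=-\frac12$. For $l=1$ it forces $f_p=-f_s$ and becomes $(P_1(z_p)+P_1(z_s)-2)/\omega^2=-\frac12$. The left sides decrease between poles, so roots and poles interlace. This gives (3) with error $O(1)$.

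To prove (4), replace $\Omega'$ by $\Omega'+x$ and let $x$ increase from $-\infty$ to $0$. Both sides tend to zero as $x\to-\infty$. The eigenphases of the unitary matrix increase strictly, and their sum increases at the same rate as $2\,\mathrm{Tr}\arctan(\Omega'+x)$. The right side is therefore constant, except for a unit jump whenever an eigenphase passes zero. The eigenvalue $1$ has multiplicity $\dim\ker(\Omega-\Omega'-x)$, so the left side has the same jumps.

## Appendix B. The orbit amplitudes

Near $\pm b_c$, the function $1/h$ is $w^{1/4}$ times a smooth function. The exception is $\kappa^2=2$, when $h$ is $w^{3/4}$ times a smooth function. Hence $\alpha^{(k)}\lesssim w^{1/4-k}$ for $k\ge1$. Similarly $r^{(k)}\lesssim w^{1/2-k}$ in both regimes.

For $|b|<b_c$ the amplitudes are the Fourier coefficients of
$$f(y,b)=\mathrm{Tr}\big(\alpha\,\mathrm{diag}(e^{iy},e^{-iy})\big)^n=\sum_{n_p+n_s=n}A_{n_pn_s}e^{i(n_p-n_s)y}.$$
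All factors are unitary. Thus $|A|\le2$, the variation of $A$ is $O(n)$, and $\partial_b^kf\lesssim\ell^k$ on $3I$. The same bounds hold for $r^n$ in the shear regime. Put $B=\sum_{k\le2001}\ell^{-k}|A^{(k)}|$. Parseval's identity gives
$$\sum_{n_p+n_s=n}B_{n_pn_s}(b)^2\lesssim1. \tag{21}$$

**Proof of (15).** Sobolev's inequality gives
$$a_v^2\lesssim H^{-2}D_v^{-1}\,\ell\int_{|b-b_v|\le1/\ell}B^2\,db. \tag{22}$$
For fixed $(n_p,n_s)$, the points $b_v$ are $\gtrsim1/D$ apart by (2). The ranges of integration therefore overlap $O(1+D/\ell)$ times. Since $1+\ell/D\lesssim\ell/H$,
$$\sum_va_v^2\lesssim\frac\ell{H^3}\sum_{H\le n<2H}\int_{3I}\sum_{n_p+n_s=n}B^2\,db\lesssim\frac{\ell w}{H^2}. \tag{23}$$
This is (15).

**Proof of (16).** We have $f=2\cos n\Theta$, where $\cos\Theta=r\cos y$, and
$$\partial_y^2\Theta=\frac{rt^2\cos y}{\sin^3\Theta}.$$
Suppose that $|r|,|t|\ge\nu$, so that $\sin\Theta\ge\nu$. Then $\ell^{-k}\partial_b^kf=\sum_\pm f_\pm e^{\pm in\Theta}$, with $f_\pm$ and $\partial_yf_\pm$ bounded by $O(\nu^{-C})$.

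Where $|\cos y|\ge\nu$ we have $|\partial_y^2\Theta|\ge\nu^4$. By van der Corput's lemma for integrals, this range contributes $O(\nu^{-C}H^{-1/2})$ to each Fourier coefficient. The remaining range has measure $O(\nu)$, so its contributions have square sum $O(\nu)$. Hence
$$B\lesssim\nu^{-C}H^{-1/2}+B',\qquad\sum_{n_p+n_s=n}B'^2\lesssim\nu.$$
The set where $|r|<\nu$ or $|t|<\nu$ has measure $O(\nu^c)$, because $r$ is a nonconstant algebraic function. There we take $B'=B$ and use (21). Substituting in (22), and repeating (23) with $B'$, gives (16).

## Appendix C. Nearly equal periods

Throughout, $I\subset(-b_c,b_c)$ and $H$ is large. The orbits with nearly equal periods are lattice points near a developable surface. We count them with the height function and contraction argument of Eskin, Margulis and Mozes [17]. Related counts near curves and graphs appear in [18]. The separation of frequencies in C.3 is a form of the high–low method [19].

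### C.1 A moving lattice

Let $G(b)$ be the matrix with rows $\gamma,\gamma',\gamma''$. From $\gamma-b\gamma'=(2q_p,2q_s,0)$ and $\gamma''=(2/q_p,2/q_s,0)$ we find
$$|\det G|=\frac{8\pi(1-b_c^2)}{q_pq_s},\qquad \gamma'''=b\,(q_p^{-2}+q_s^{-2})\,\gamma''-\frac{b\,(\gamma-b\gamma')}{q_p^2q_s^2}.$$
The determinant is nonzero precisely because the two wave speeds differ.

For $|u|\le4$, let $G_I(u)=\mathrm{diag}(1,w,w^2)\,G(b_I+wu)$. Since $q_p^2\asymp w$, the matrix $G_I'G_I^{-1}$ is a companion matrix with bounded entries. The rows of $G_I$ have norms $O(1)$, $O(w)$ and $O(w^{3/2})$, and $|\det G_I|\asymp w^{5/2}$. Thus
$$\Lambda(u)=w^{-5/6}G_I(u)\,\mathbb Z^3$$
has covolume $\asymp1$.

For a lattice $\Delta$ of covolume $\asymp1$, let $\mathrm{ht}(\Delta)$ be the maximum of $1$ and the reciprocal lengths of the nonzero vectors of $\Delta$ and its dual. By Minkowski's second theorem, both lattices have $O(\mathrm{ht}\,\Delta)$ points in any unit ball. The row bounds give $\mathrm{ht}\,\Lambda(u)\lesssim w^{-5/6}$.

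With $d_Y=\mathrm{diag}(Y,1,1/Y)$, we claim that for all $Y\ge1$
$$\int_{-3}^3\mathrm{ht}\big(d_Y\Lambda(u)\big)\,du\lesssim Y^\varepsilon w^{-5/6}. \tag{24}$$

Let $\mathsf E$ be the matrix with ones on the superdiagonal and zeros elsewhere. Fix $L\ge2$ and put $Q_s=d_Le^{s\mathsf E}$. For a unit vector $x$ we have $Q_sx=(Lp,p',p''/L)$, where $p(s)$ is a quadratic with coefficient norm $\asymp1$. For small $y$, the inequality $|Q_sx|\le y$ forces $|p''|\asymp1$ and $y\gtrsim1/L$. It then holds on a set of $s$ of measure $O(\sqrt{y/L})$. Summing over dyadic $y$ gives, uniformly in $L$,
$$\int_{-1}^1|Q_sx|^{-1}ds\lesssim|x|^{-1}. \tag{25}$$

Let $x$ be a shortest vector of $\Delta$. If every lattice vector not parallel to $x$ is longer than $CL^2|x|$, then $Q_sx$ is a shortest vector of $Q_s\Delta$, and (25) applies. Otherwise a cross product gives a dual vector of length $O(L^2|x|^2)$. In that case the reciprocal length of a shortest vector of $Q_s\Delta$ is
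$$\lesssim L/|x|\lesssim L^2\,\mathrm{ht}(\Delta)^{1/2}\le\mathrm{ht}(\Delta)+L^4.$$
The same argument applies to the dual lattice, since $Q_s^{-T}$ is conjugate to $Q_s$ by the antidiagonal matrix with entries $1,-1,1$. Thus
$$\int_{-1}^1\mathrm{ht}(Q_s\Delta)\,ds\lesssim\mathrm{ht}(\Delta)+L^4. \tag{26}$$

The companion form gives, for $|s|\le1$,
$$d_YG_I(u+s/Y)=\big(e^{s\mathsf E}+O(1/Y)\big)\,d_YG_I(u).$$
For $Y\ge CL^2$, the heights of $d_{LY}\Lambda(u+s/Y)$ and $Q_sd_Y\Lambda(u)$ are therefore comparable. Write $W(Y,a)=\int_{-a}^a\mathrm{ht}(d_Y\Lambda(u))\,du$. Integrating (26) over $u$ gives
$$W(LY,a)\le C_0\big(W(Y,a+1/Y)+L^4\big),$$
with $C_0$ independent of $L$. We iterate down to $Y=O_L(1)$, which enlarges $a$ by less than $1/2$ in total. Choosing $L$ with $L^\varepsilon\ge2C_0$ proves (24).

### C.2 Proof of (17)

Suppose that $w\ge H^{-3/2}$, and put $Y=Hw^{2/3}\ge1$. Let $v\in\mathcal O$ have $|T_v-\tau|\le1/X$, and write $b_v=b_I+wu_v$. The second $u$-derivative of $v\cdot\gamma$ is $O(Hw^{3/2})=O(Yw^{5/6})$.

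By Taylor's formula, whenever $|u-u_v|\le1/Y$ the lattice point $w^{-5/6}d_YG_I(u)v$ lies within $O(1)$ of $(Yw^{-5/6}\tau,0,0)$. By (24), the number of such orbits is
$$\lesssim Y\int_{-3}^3\mathrm{ht}\big(d_Y\Lambda(u)\big)\,du\lesssim H^{1+\varepsilon}w^{-1/6}.$$

Now suppose that $w<H^{-3/2}$. Then $T_v=2n_sq_s(b_c)+O(H\sqrt w)$, which leaves $O(H^{1/4})$ choices of $n_s$. There are $O(H)$ choices of $n_p$. Finally $|\partial T/\partial m|=2\pi|b|\asymp1$ leaves $O(1)$ choices of $m$. The total is $O(H^{5/4})$, as required.

### C.3 Proof of (18)

In this subsection, implied constants may contain fixed powers of $1/w$. Put $J=H^{1/300}$, and let $M(\tau)$ count the orbits in $\mathcal O$ with $|T_v-\tau|\le2/(HJ)$. Since $HJ\le X$,
$$\sum_v\mu_v\lesssim HJ\int_{|\tau|\le CH}M(\tau)^2\,d\tau. \tag{27}$$
If $v$ is counted by $M(\tau)$ and $|b-b_v|\le w/(HJ)$, then
$$v\cdot\gamma(b)-\tau\lesssim1/(HJ),\qquad v\cdot\gamma'(b)\lesssim1/J,\qquad v\cdot\gamma''(b)\lesssim H.$$
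This box has volume $O(J^{-2})$. Majorize it by a product of nonnegative Schwartz functions with compactly supported Fourier transforms. Then apply Poisson summation in $v\in\mathbb Z^3$ and integrate over $b\in3I$.

Write a dual vector $k\in\mathbb Z^3$ as $k=k_0\gamma+k_1\gamma'+k_2\gamma''$. It contributes a multiple of $e^{-2\pi ik_0\tau}$, and does so only if
$$|k_0|\le CHJ,\qquad|k_1|\le CJ,\qquad|k_2|\le C/H. \tag{28}$$
Separating the term $k=0$, we obtain
$$M(\tau)\lesssim\frac HJ\big(1+|\hat\zeta(\tau)|\big).$$
Here $\zeta$ is a complex measure on the line which satisfies, for every interval $\mathcal I$,
$$|\zeta|(\mathcal I)\lesssim\int_{3I}\#\{k\ne0:\ \text{(28) holds and }k_0\in\mathcal I\}\,db.$$
The vectors in (28) correspond to points of the dual of $d_H\Lambda(u)$ in a ball of radius $O(J)$. By (24), $|\zeta|(\mathbb R)\lesssim J^3H^\varepsilon$. We next show that, for every $x$,
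$$|\zeta|\big([x,x+1/H]\big)\lesssim J^4H^{-1/30}. \tag{29}$$

**The case $|x|\ge H^{1/10}$.** We may assume $|x|\le CHJ$. The second and third Cartesian coordinates of $k$ are
$$k^{(2)}=2xg_s(b)+2k_1g_s'(b)+O(1/H),\qquad k^{(3)}=2\pi(xb+k_1)+O(1/H).$$
Hence
$$b=\frac{k^{(3)}}{2\pi x}+O(J/|x|),\qquad k^{(2)}=2x\,g_s\Big(\frac{k^{(3)}}{2\pi x}\Big)+O(J^2/|x|).$$
By (8) there are $O(J^2+|x|^{2/3})$ such pairs. Each confines $b$ to a set of measure $O(J/|x|)$, and for each $b$ there are $O(J)$ values of $k^{(1)}$. The total is $O(J^4|x|^{-1/3})$.

**The case $|x|<H^{1/10}$.** There are $O(H^{3/10})$ possible vectors $k$. For each of them, (28) requires $p(b)=k\cdot(\gamma\times\gamma')=O(1/H)$. The Wronskian of $\gamma\times\gamma'$ is $(\det G)^2$. Therefore $\max(|p|,|p'|,|p''|)\gtrsim|k|\ge1$, while the first three derivatives of $p$ are $O(|k|)$.

Split $3I$ into $O(1)$ intervals on each of which one of $|p|,|p'|,|p''|$ is $\gtrsim1$. It follows that $p=O(1/H)$ only on a set of measure $O(H^{-1/2})$. The total is $O(H^{-1/5})$, which completes the proof of (29).

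The majorant argument of (14) now gives
$$\int_{|\tau|\le CH}|\hat\zeta|^2\,d\tau\lesssim H\cdot J^3H^\varepsilon\cdot J^4H^{-1/30}\le H$$
for $\varepsilon=1/100$. By (27), $\sum_v\mu_v\lesssim H^4/J$, which is (18).
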